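# Acceptance rate of local Monte Carlo algorithms is asymptotically linear in the energy at planar Potts transitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the mean acceptance rate $R$ of Metropolis, Glauber and heat-bath updates of the $q$-state Potts model as a function of the energy density $\varepsilon$. For every $q\ge2$ and every dimension $d\ge2$, we prove that $dR/d\varepsilon$ lies between two positive constants, uniformly in the lattice size and across the phase transition. On the square lattice with $q=2,3,4$, we prove that $dR/d\varepsilon$ has a limit at the critical point. The limit is the same from both phases and along any finite-size approach. For Metropolis updates of the Ising model it equals $1-2/\pi$. For $q\ge5$ the curve $R(\varepsilon)$ is straight across the coexistence interval. Linearity at a phase transition had previously been observed in simulations.

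## I. Introduction

Local Monte Carlo updates [1, 2] are used throughout computational physics because they are simple and easy to parallelize. Every run measures the fraction of accepted moves at no extra cost, so it is useful to know what this number says about the simulated system.

Burovski, Janke, Guskova, and Shchur [3] pointed out that its mean $R$ is a thermodynamic function. They derived $R=1+\varepsilon$ for Metropolis updates of the Ising chain, which has no phase transition. For models with a transition, they found numerically that $R$ is nearly linear in $\varepsilon$ close to it. Pilé, Deng, and Shchur [4] recently reported similar numerical behavior for the Metropolis overlap, which they relate to the acceptance rate.

Scaling theory suggests an explanation: the leading singularity of a symmetric local observable should be that of the energy [5]. For the planar Ising model this can be checked on the exact solution. For planar Potts models, Duminil-Copin and Manolescu [6] estimated the influence of distant boundary conditions on local events. Their estimates hold up to constant factors, so they do not give a limiting slope.

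Here we bound the slope in all dimensions $d\ge2$ and prove that it converges at the continuous planar transitions. The main step shows that a critical planar system has only one asymptotic response to a distant monotone perturbation. We borrow two tools from Ref. [6]: couplings that reveal bonds one at a time, and the comparison of boundary conditions that differ by joining two wired sets.

Section II defines the models and algorithms. Section III gives the bounds valid in any dimension, Sec. IV treats the square lattice, and Sec. V concludes. The longer proofs are in the Appendix.

## II. Models and update algorithms

We consider the Potts model
$$H=-\sum_{\langle xy\rangle}\delta(S_x,S_y),\qquad S_x\in\{1,\dots,q\},$$
on a periodic lattice of side $L\ge3$ in dimension $d$, at inverse temperature $\beta$. The energy density is $\varepsilon_L=\langle H\rangle/L^d$.

Let $n_a$ be the number of neighbors of the origin with color $a$. Given all other spins, $S_0$ has the law $P_a=e^{\beta n_a}/\sum_b e^{\beta n_b}$. The equilibrium acceptance rate is $R_L=\langle\rho(P)\rangle$, where $\rho$ is one of
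$$\rho_{\rm M}=\frac1{q-1}\sum_{a\ne b}\min(P_a,P_b),\qquad \rho_{\rm G}=\frac1{q-1}\sum_{a\ne b}\frac{P_aP_b}{P_a+P_b},\qquad \rho_{\rm HB}=1-\sum_aP_a^2. \tag{1}$$
The first two describe Metropolis and Glauber updates that propose one of the other $q-1$ colors. The third is the probability that a heat-bath update changes the spin. Proposing among all $q$ colors, as in Ref. [3], changes $R_L$ by a fixed increasing affine map. All three functions are concave and symmetric.

## III. Acceptance rates in any dimension

### A. Bond representation

Let $\phi_L$ be the random-cluster measure [7] on bond configurations $\omega$. Its weight is $(e^\beta-1)^{|\omega|}q^{k(\omega)}$, where $|\omega|$ counts open edges and $k(\omega)$ counts clusters. Put
$$p=1-e^{-\beta},\qquad \chi_L={\rm Cov}(\omega_e,|\omega|).$$
By symmetry, $\chi_L$ does not depend on the edge $e$. Since $\phi_L[\omega_e]=p\langle\delta(S_x,S_y)\rangle$ for $e=\langle xy\rangle$,
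$$-\frac{d\varepsilon_L}{d\beta}=\frac d{p^2}\bigl(\chi_L-(1-p)\phi_L[\omega_e]\bigr). \tag{2}$$

For a partition $\sigma$ of a finite set of sites, let $\delta_\sigma$ be the indicator that the spins are constant on each block. Every color-symmetric local observable is a finite sum $\sum_\sigma c_\sigma\delta_\sigma$. For $\rho(P)$, the coefficients are smooth in $\beta>0$. Let $\phi_L^{[\sigma]}$ be the measure in which each block is wired, that is, identified to one vertex. Since $\langle\delta_\sigma\rangle$ is a ratio of partition functions,
$$\frac{d\langle\delta_\sigma\rangle}{d\beta}=\frac{\langle\delta_\sigma\rangle}{p}\Bigl(\phi_L^{[\sigma]}[|\omega|]-\phi_L[|\omega|]\Bigr). \tag{3}$$

We need a second representation of $R_L$. In the Edwards–Sokal coupling [7], condition on all bonds not incident to the origin. They divide its neighbors into clusters, forming a partition $\pi$ with block sizes $k_1,\dots,k_m$. The spin $S_0$ is uniform. Given $S_0=s$, the colors of the blocks are independent, with laws $T_{\beta k_i}(\cdot|s)$, where
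$$T_\gamma(y|s)=\frac{e^{\gamma\delta(y,s)}}{q-1+e^\gamma}.$$
The vector $P$ is the posterior law of $S_0$ given these colors. If $\bar\rho_\beta(\pi)$ denotes the resulting mean of $\rho(P)$, then
$$R_L=\phi_L[\bar\rho_\beta(\pi)]. \tag{4}$$

### B. Bounds on the slope

**Lemma 1.** *The function $\bar\rho_\beta(\pi)$ does not increase when $\beta$ grows or when two blocks of $\pi$ merge.*

*Proof.* We use Blackwell's comparison of experiments [8]. Take $\gamma_1,\gamma_2\ge0$ and $\gamma>0$ with $\gamma\ge\gamma_1+\gamma_2$. Put $v=e^\gamma-1$ and $v_i=e^{\gamma_i}-1$. For a pair of colors $z=(z_1,z_2)$, define
$$T(z|s)=T_{\gamma_1}(z_1|s)\,T_{\gamma_2}(z_2|s),\qquad M(z|y)=\frac{(q+v)T(z|y)-\sum_sT(z|s)}{v}.$$
Direct summation gives $\sum_zM(z|y)=1$ and $\sum_yT_\gamma(y|s)M(z|y)=T(z|s)$. Moreover $M\ge0$, because
$$\frac{\sum_sT(z|s)}{T(z|y)}\le q+v_1+v_2+v_1v_2\le q+v.$$
So the two weak observations can be generated from one strong observation by a randomization independent of $S_0$. The posterior for the weak observations is then a conditional expectation of the posterior for the strong one. Jensen's inequality proves the claim about merging. Taking $\gamma_2=0$ proves the claim about $\beta$. ∎

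**Theorem 1.** *Let $d\ge2$, $q\ge2$, and let $I\subset(0,\infty)$ be compact. For each update in Eq. (1) there are constants $0<c\le C<\infty$ such that*
$$c\le \frac{dR_L}{d\varepsilon_L}\le C\qquad\text{for all }L\ge3,\ \beta\in I.$$

The proof is in Appendix A. The theorem shows that $R$ determines the energy, and that $R$ jumps exactly when there is latent heat. It also shows that $|dR/d\beta|$ is comparable to the specific heat, including at the critical point of the three-dimensional Ising model.

## IV. Results in 2D

### A. Continuous transitions

On the square lattice, $\beta_c=\ln(1+\sqrt q)$, and the transition is continuous for $q\le4$ [9].

**Theorem 2.** *Let $d=2$ and $q\in\{2,3,4\}$. For each update in Eq. (1) there is $A\in(0,\infty)$ such that*
$$\frac{dR_L}{d\varepsilon_L}\longrightarrow A\qquad\text{as }L\to\infty\text{ and }\beta\to\beta_c\text{ in any manner.}$$
*Consequently, in infinite volume and on both sides of the transition,*
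$$R-R_c=A(\varepsilon-\varepsilon_c)+o(\varepsilon-\varepsilon_c).$$
*The same holds, with a real constant in place of $A$, for any color-symmetric local observable that is continuously differentiable in $\beta$.*

The proof is in Appendixes B and C. Besides standard crossing estimates, it uses the divergence of the critical specific heat, in the form
$$\sum_{e'}{\rm Cov}_{\beta_c}(\omega_e,\omega_{e'})=\infty. \tag{5}$$
For $q=2$, Eq. (5) follows from the inverse-square decay of energy correlations [10].

For $q=3,4$, let $\Delta(r)$ be the difference between the probabilities that a central edge is open in wired and free critical boxes of radius $r$. The covariance of two edges at distance $r$ is comparable to $\Delta(r)^2$ [6, Eq. (5.3)]. Recent work gives $\Delta(r)=r^{-4/5+o(1)}$ for $q=3$ [11, Theorem 1.1] and $\Delta(r)=r^{-1/2+o(1)}$ for $q=4$ [12, Theorem 1.2]. These imply Eq. (5), which is our only use of the preprints [11, 12].

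### B. Slope for the Ising model

In this subsection we use the convention $H=-\sum S_xS_y$, $S_x=\pm1$, of Ref. [3]. Let $g_1,g_d,g_2$ be the spin correlations at separations $(1,0)$, $(1,1)$, $(2,0)$, so that $\varepsilon=-2g_1$.

Let $\eta$ be the sum of the four neighbors of the origin. Write $x_k$ for the probability that $|\eta|=k$, and put $t_k=\tanh k\beta$. Equation (1) becomes
$$R_{\rm M}=1-t_2x_2-t_4x_4,\qquad R_{\rm G}=R_{\rm HB}=\tfrac12\bigl(1-t_2^2x_2-t_4^2x_4\bigr).$$
Computing $\langle\eta^2\rangle$ and $\langle S_0\eta\rangle=\langle\eta\tanh\beta\eta\rangle$ gives
$$x_2+4x_4=1+2g_d+g_2,\qquad t_2x_2+2t_4x_4=2g_1. \tag{6}$$

Let a star denote the dual temperature, and put $c_*=\cosh2\beta^*$, $s_*=\sinh2\beta^*$. Kramers–Wannier duality and the quadratic identity of McCoy, Wu, and Perk [13] give
$$g_1=c_*-s_*g_1^*,\qquad g_d=c_*^2-2c_*s_*g_1^*+s_*^2g_d^*,$$
$$\sinh^2(2\beta)\,(g_1^2-g_2)+(g_1^*)^2-(g_d^*)^2=0.$$
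At $\beta_c$ we have $s_*=1$, $c_*=\sqrt2$, $g_1=t_2=1/\sqrt2$, $t_4=2\sqrt2/3$, and $g_d=2/\pi$.

Let a dot denote the critical slope with respect to $g_1$. By Theorem 2 it exists and is the same on both sides. Explicit dependence on $\beta$ does not contribute, because the specific heat diverges.

The first identity shows that the increments of $g_1^*$ and $g_1$ are asymptotically opposite. The second then gives $\dot g_d=2\sqrt2-\dot g_d$, and the third gives $\dot g_2=2g_d\dot g_d$. Hence $\dot g_d=\sqrt2$ and $\dot g_2=4\sqrt2/\pi$. Equation (6) yields $\dot x_4=3\sqrt2/\pi$ and $\dot x_2=2\sqrt2-8\sqrt2/\pi$. Therefore
$$A_{\rm M}=1-\frac2\pi\approx0.363,\qquad A_{\rm G}=A_{\rm HB}=\frac{\sqrt2}{4}\Bigl(1-\frac4{3\pi}\Bigr)\approx0.204 .$$

### C. First-order transitions

For $q\ge5$ the transition is discontinuous [14], and linearity follows directly from known results. Glazman and Manolescu [15] proved that every Gibbs state at $\beta_c$ is a mixture of the disordered state and the $q$ ordered states.

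Any local limit of the torus measures as $L\to\infty$, $\beta\to\beta_c$ is such a Gibbs state. The ordered states all give the same pair $(\varepsilon,R)$. Every limit point of $(\varepsilon_L,R_L)$ therefore lies on the segment joining the ordered and disordered values. Since $\varepsilon_L$ is continuous in $\beta$, the whole segment is attained. Its slope is positive by Theorem 1.

## V. Conclusion

The acceptance rate of a local Potts update is a strictly increasing function of the energy, with slope bounded above and below through the transition. On the square lattice it is asymptotically linear at the continuous transitions and exactly linear across the first-order ones. This proves the linearity reported in Ref. [3] for all square-lattice Potts models.

We have no closed form for $A$ when $q=3,4$, only the representation (C2). For $d\ge3$ we have bounded the slope but have not shown that it converges. The XY model is not covered.

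## Appendix: Proofs of the theorems

We use standard properties of random-cluster measures with $q\ge1$ [7]:

- the FKG inequality, also after conditioning on some edges;
- the domain Markov property;
- monotonicity under wiring of vertices;
- finite energy: each state of an edge has conditional probability at least some $\kappa>0$.

### A. Proof of Theorem 1

Constants here do not depend on $L$ or on $\beta\in I$.

*Energy.* FKG gives $\chi_L\ge{\rm Var}(\omega_e)\ge c$. Neighboring spins differ with probability bounded below, so $\phi_L[\omega_e]\le p-c$. Hence $(1-p)\phi_L[\omega_e]\le(1-c'){\rm Var}(\omega_e)$. By Eq. (2), $-d\varepsilon_L/d\beta$ is comparable to $\chi_L$.

*Upper bound.* For any edge set $B$, the functions $\sum_{e\in B}\omega_e-1_{B\text{ open}}$ and $\sum_{e\in B}\omega_e+1_{B\text{ closed}}$ are increasing. FKG and finite energy give
$$\phi_L\bigl[|\omega|\bigm|B\text{ open}\bigr]-\phi_L\bigl[|\omega|\bigm|B\text{ closed}\bigr]\le2|B|\kappa^{-|B|}\chi_L. \tag{A1}$$
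Let $B$ be the edges at the origin, and let $\sigma$ be a partition of its neighbors. Then
$$\phi_L[|\omega|]\le\phi_L^{[\sigma]}[|\omega|]\le\phi_L\bigl[|\omega|\bigm|B\text{ open}\bigr].$$
Equations (3) and (A1) imply $|dR_L/d\beta|\le C\chi_L$.

*Lower bound.* By Lemma 1, $F=-\bar\rho_\beta(\pi)$ is increasing in both $\omega$ and $\beta$. Differentiate Eq. (4), then condition on one edge and apply FKG:
$$-\frac{dR_L}{d\beta}\ge\frac{{\rm Cov}(F,|\omega|)}p\ge\frac{\chi_L}p\Bigl(\phi_L[F|\omega_e=1]-\phi_L[F|\omega_e=0]\Bigr). \tag{A2}$$
It remains to find an edge for which the last bracket is bounded below.

Let $\pi_0$ be the partition into singletons and $\pi_1$ the partition with one block. Let $P^{(s)}$ be the value of $P$ when all neighbors have color $s$. The proof of Lemma 1 shows that every possible $P$ is a convex combination $\sum_s\lambda_sP^{(s)}$. This combination is nontrivial when the neighbors disagree.

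For a nontrivial combination, $\rho(P)>\rho(P^{(1)})$. For $\rho_{\rm G}$ and $\rho_{\rm HB}$ this follows from strict concavity. For $\rho_{\rm M}$ it follows from $\sum_{a\ne b}|\lambda_a-\lambda_b|<2(q-1)$. By compactness of $I$, we get $\bar\rho_\beta(\pi_0)-\bar\rho_\beta(\pi_1)\ge c$.

Now let $B$ be the edges that touch a neighbor of the origin but not the origin. Closing all of them forces $\pi_0$. Opening all of them forces $\pi_1$, since $d\ge2$. Open them one at a time. Whatever the configuration outside $B$, the increments of $F$ add up to at least $c$.

By monotonicity, the bracket in Eq. (A2) is at least the mean increment of $F$ when $e$ is opened, under $\phi_L[\,\cdot\,|\omega_e=0]$. By finite energy, these brackets summed over $e\in B$ are at least $c\kappa^{|B|}$. One of them is therefore bounded below, and $-dR_L/d\beta\ge c'\chi_L$. ∎

### B. Uniqueness of the response to distant perturbations

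In this part $d=2$, $1<q\le4$, and $\beta=\beta_c$. Let $\Lambda_n=[-n,n]^2\cap\mathbb Z^2$, with edge set $E_n$. Let $\phi$ be the critical measure on the plane. We also use *modifications* of $\phi$, obtained by deleting finitely many edges, wiring finitely many vertices, or adding an edge.

The planar input is the Russo–Seymour–Welsh (RSW) estimate of Ref. [9]. A rectangle of fixed aspect ratio is crossed lengthwise by an open path with probability bounded below. The bound is uniform in its size and in boundary conditions imposed at a distance proportional to its size. The same holds for dual paths. In particular, these infinite-volume measures are unique and have no infinite cluster.

Suppose that a wiring $\xi'$ is obtained from $\xi$ by merging two blocks. Let $\mathcal B$ be the event that those blocks are connected. The density of $\mu^{\xi'}$ with respect to $\mu^\xi$ is proportional to $q^{1_{\mathcal B}}$. For an increasing function $G$ of the edges, this gives
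$$\mu^{\xi'}[G]-\mu^\xi[G]=\frac{(q-1){\rm Cov}^\xi(G,1_{\mathcal B})}{\mu^\xi[q^{1_{\mathcal B}}]}\ge\frac{q-1}q\,{\rm Cov}^\xi(G,1_{\mathcal B}). \tag{B1}$$

#### 1. Statement

For a partition $\sigma$ of $\partial\Lambda_n$, let $\phi^\sigma$ be the measure on the edges outside $E_n$ with wiring $\sigma$. Write $0$ and $1$ for the free and wired partitions. For $N>n$, let $\sigma_N$ be the random partition of $\partial\Lambda_N$ generated by $\sigma$ and the open edges of $E_N\setminus E_n$.

Let $\mathcal K$ be the set of families $h=(h_n)$ of real functions on these partitions such that

1. $h_n(\sigma)=\phi^\sigma[h_N(\sigma_N)]$ for $n<N$;
2. $h_n$ does not decrease when blocks merge;
3. $m_n(h):=h_n(1)-h_n(0)=O(n^2)$.

Properties 1 and 2 imply that $m_n(h)$ is nondecreasing in $n$.

**Proposition 1.** *If $h,h'\in\mathcal K$ and $h'$ is not constant, then $h=\lambda h'+{\rm const}$ for some $\lambda\ge0$.*

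A *test* $t$ consists of a radius $n$, a partition $\sigma$ of $\partial\Lambda_n$, and two of its blocks. Let $\nabla_th$ be the increase of $h_n$ when these blocks merge.

Let $\mu$ be $\phi^\sigma$ with one extra edge $e$ between the two blocks, and put $G=\omega_e$. Let $X_N$ be the value of $h_N$ at the partition generated by $\sigma$ and the open edges inside $\Lambda_N$, including $e$. Property 1 gives
$${\rm Cov}_\mu(G,X_N)={\rm Var}_\mu(G)\,\nabla_th. \tag{B2}$$
For $r>n$, let $u_r=u_r(t)$ be the difference between the means of $G$ with wired and free conditions on $\partial\Lambda_r$. It is nonincreasing in $r$. We shall bound the covariance in Eq. (B2) above and below by the same product of $u$ and $m$.

#### 2. Upper bound

**Lemma 2.** *There are an integer $K\ge25$ and a constant $C$, depending only on $q$, such that ${\rm Cov}_\mu(G,X_{Kr})\le Cu_rm_{Kr}$ for all $r>n$.*

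*Proof.* Write $X=X_{Kr}$ and condition on the edges outside $\Lambda_r$. The covariance of the two conditional means is at most $u_rm_{Kr}$. We must also bound the mean conditional covariance.

Let $k$ be the number of clusters of $\omega$, restricted to $E_{Kr}\setminus E_r$, that cross this annulus. Let $\xi_0$ be the wiring of $\partial\Lambda_r$ induced by the annulus alone. Let $\xi$ be the wiring induced by the whole exterior. Let $\mathcal B_{ij}$ be the event that crossing clusters $i$ and $j$ are connected inside $\Lambda_{Kr}$.

Equation (B1) gives ${\rm Cov}^{\xi_0}(G,1_{\mathcal B_{ij}})\le qu_r/(q-1)$. If $F$ is any function of the events $\mathcal B_{ij}$, then both $2\|F\|_\infty\sum_{i<j}1_{\mathcal B_{ij}}\pm F$ are increasing. By FKG,
$$|{\rm Cov}^{\xi_0}(G,F)|\le Ck^2u_r\|F\|_\infty .$$
Given the exterior, $X$ is such a function. So is the density $D$ of $\mu^\xi$ with respect to $\mu^{\xi_0}$, which we scale to lie in $[1,q^k]$. Hence
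$${\rm Cov}^\xi(G,X)=\frac{{\rm Cov}^{\xi_0}\bigl(G,D(X-\mu^\xi[X])\bigr)}{\mu^{\xi_0}[D]}\le Ck^2q^ku_rm_{Kr}.$$

Explore the clusters of the annulus one at a time. At each stage, the unexplored part is dominated by the wired measure on the annulus. Thus $\mu[k\ge j]\le\theta^j$, where $\theta$ is the wired probability of crossing the annulus. By RSW, we can choose $K$ so that $\theta<1/(2q)$ for every $r$. Then $\mu[k^2q^k]$ is bounded. ∎

#### 3. Crossing events

At scale $r$, define for integers $0\le s\le r/2$
$$Q_s=[-4r-s,\,4r+s]\times[2r+s,\,4r-s].$$
Let $\mathcal O_s$ be the event that $Q_s$ and its three rotations about the origin are all crossed lengthwise by open paths. Let $\mathcal O_s^*$ be the same event for dual paths. Put
$$J_s(Y)={\rm Cov}(Y,1_{\mathcal O_s})-{\rm Cov}(Y,1_{\mathcal O_s^*}).$$

Consider any modification that leaves $\Lambda_{6r}\setminus\Lambda_r$ untouched. By RSW and FKG, both events have probability at least some $c_1>0$. For increasing $Y$, it follows that $J_s(Y)$ is at least $c_1$ times the difference of its conditional means on $\mathcal O_s$ and $\mathcal O_s^*$.

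The event $\mathcal O_s$ forces an open circuit around $\Lambda_r$ inside $\Lambda_{5r}$. Condition on the outermost such circuit and its exterior. By FKG, the mean of $G$ given $\mathcal O_s$ is at least its wired value on $\Lambda_{5r}$.

Under $\mu$, we may instead condition on the innermost circuit and its interior. Then $X_N$, for $N\ge5r$, no longer depends on the interior. By FKG and property 1, its mean given $\mathcal O_s$ is at least $h_r(1)$.

Dual circuits give the opposite bounds, with free conditions. We obtain
$$J_s(G)\ge c_1u_{5r},\qquad J_s(X_N)\ge c_1m_r. \tag{B3}$$
The first inequality also holds after further modifications outside $\Lambda_{6r}$.

We next define a *cross* of width $w$. Take $Q_s$ and $Q_{s+w}$, or one of their three rotated copies. Choose axes so that one rectangle, $Q^h$, protrudes by $w$ to the left and right. The other, $Q^v$, then protrudes by $w$ at the top and bottom. Call the four protruding strips *arms*. A cross consists of

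- a left–right path $\Gamma$ in $Q^h$;
- a top–bottom dual path $\Gamma^*$ in $Q^v$;
- the set $\mathcal E$ of edges of $Q^h$ on or below $\Gamma$, together with the edges of $Q^v$ crossed by or to the left of $\Gamma^*$;
- a configuration on $\mathcal E$ in which every edge crossed by $\Gamma^*$ is closed.

Let $W$ and $W'$ be the vertices of $\Gamma$ in the left and right arms. Let $\xi$ be the wiring generated by the configuration on $\mathcal E$, with $W$ wired and $W'$ wired in addition. Let $\xi'$ also join $W$ to $W'$. A superscript $\xi$ or $\xi'$ will mean that $\mathcal E$ is deleted and this wiring is imposed.

**Lemma 3.** *Let $\nu$ be a modification that leaves $\Lambda_{6r}\setminus\Lambda_r$ untouched. Let $Y$ be increasing, with values in $[0,1]$, and suppose that $J_s(Y)\ge\delta>0$ for all $s$. Put $j_0=\lceil512/\delta\rceil$ and $w=\lfloor r/(2j_0)\rfloor$, and assume $w\ge1$.*

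*Let $F$ be either $G$ or the indicator that two vertex sets outside $\Lambda_{6r}$ are connected, wirings included. Then*
$${\rm Cov}_\nu(Y,F)\ge\frac\delta{32}\min\bigl(\nu^{\xi'}[F]-\nu^\xi[F]\bigr),$$
*where the minimum is over crosses of width $w$ at scale $r$.*

*Proof.* Let $\mathcal C_1(s),\dots,\mathcal C_8(s)$ be the open crossing events of the four rectangles in the two directions. Both $\sum_i1_{\mathcal C_i}$ and $\sum_i1_{\mathcal C_i}-1_{\mathcal O_s}+1_{\mathcal O_s^*}$ are increasing. By FKG, for every $s$ some $i$ satisfies ${\rm Cov}(Y,1_{\mathcal C_i(s)})\ge\delta/8$.

Each $\mathcal C_i(s)$ is monotone in $s$. Among $s=0,w,\dots,(j_0-1)w$, there is therefore one for which all eight probabilities change by at most $8/j_0$ between $s$ and $s+w$. Fix this $s$ and a corresponding $i$. Write the two events $\mathcal C_i(s)$ and $\mathcal C_i(s+w)$ as $\mathcal C^-\subset\mathcal C^+$. With a suitable choice of axes, they are the left–right crossings of $Q^h$ and $Q^v$, respectively.

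Let $\nu'$ have density $(1+Y)/(1+\nu[Y])$ with respect to $\nu$. This density is at most 2, so
$$\nu'[\mathcal C^-]-\nu[\mathcal C^+]\ge\frac\delta{16}-\frac{16}{j_0}\ge\frac\delta{32}. \tag{B4}$$

Sample $\omega\sim\nu$ and $\omega'\sim\nu'$ by revealing one edge at a time in both, using a common uniform variable. For any revealed set $\mathcal E$ on which $\omega\le\omega'$, FKG and monotonicity give the stochastic ordering
$$\nu'[\,\cdot\,|\omega'_{\mathcal E}]\ge\nu[\,\cdot\,|\omega'_{\mathcal E}]\ge\nu[\,\cdot\,|\omega_{\mathcal E}].$$
Thus the coupling preserves $\omega\le\omega'$.

First explore from below to find the lowest $\omega'$-open crossing $\Gamma$ of $Q^h$. Then explore from the left to find the leftmost $\omega$-dual crossing $\Gamma^*$ of $Q^v$. Stop if either path does not exist. By Eq. (B4), both exist with probability at least $\delta/32$. In that case the revealed part of $\omega$ defines a cross.

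The displayed ordering implies
$${\rm Cov}_\nu(Y,F)\ge\nu'[F]-\nu[F]\ge\mathbb E\bigl(\nu[F|\omega'_{\mathcal E}]-\nu[F|\omega_{\mathcal E}]\bigr),$$
and the integrand is nonnegative. Each conditional mean depends only on the induced wiring and is monotone in it. When a cross is found, $\omega_{\mathcal E}$ induces a wiring finer than $\xi$. The configuration $\omega'_{\mathcal E}$ induces one coarser than $\xi'$, because $\Gamma$ is open in $\omega'$. The integrand is then at least $\nu^{\xi'}[F]-\nu^\xi[F]$. ∎

#### 4. Lower bound

**Lemma 4.** *For each $\delta>0$ there is $c(\delta)>0$, independent of $t$ and $h$, such that the following holds for all sufficiently large $r>n$. If $u_{5r}\ge\delta u_r>0$ and $m_{5r}\ge\delta m_{Kr}>0$, then*
$${\rm Cov}_\mu(G,X_{Kr})\ge c(\delta)\,u_rm_{Kr}.$$

*Proof.* Apply Lemma 3 at scale $5r$, with $F=G$ and $Y=(X_{Kr}-h_{Kr}(0))/m_{Kr}$. By Eq. (B3), $J_s(Y)\ge c_1\delta$. Using Eq. (B1), we get
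$${\rm Cov}_\mu(G,X_{Kr})\ge c\,m_{Kr}\min{\rm Cov}^{\xi_1}(G,1_{\mathcal B}). \tag{B5}$$
Here the minimum is over crosses at scale $5r$, labeled by the index 1, and $\mathcal B=\{W_1\leftrightarrow W_1'\}$.

Fix such a cross. It lies outside $\Lambda_{10r-1}$. Under $\mu^{\xi_1}$, let $g$ be the conditional mean of $G$ given the edges outside $\Lambda_r$. This function is increasing, and its oscillation is at most $u_r$. At scale $r$ it satisfies $J_s(g)=J_s(G)\ge c_1\delta u_r$. FKG also gives ${\rm Cov}^{\xi_1}(G,1_{\mathcal B})\ge{\rm Cov}^{\xi_1}(g,1_{\mathcal B})$.

Apply Lemma 3 at scale $r$, with $Y=(g-\inf g)/u_r$ and $F=1_{\mathcal B}$. Labeling the new crosses by the index 2, we obtain
$${\rm Cov}^{\xi_1}(G,1_{\mathcal B})\ge c\,u_r\min\bigl(\mu^{\xi_1,\xi_2'}[\mathcal B]-\mu^{\xi_1,\xi_2}[\mathcal B]\bigr). \tag{B6}$$
By monotonicity, the last difference is at least $\mu^{\xi_1,\xi_2}[\mathcal P]$. Here $\mathcal P$ is the event that $\mathcal B$ fails but would hold if $W_2$ were joined to $W_2'$. We show that its probability is bounded below.

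In each of the eight arms, take the strip formed by the middle third of its thickness. The path $\Gamma$ or $\Gamma^*$ traverses this strip. The deleted edges lie on one side of that path, and on the other side the strip opens into untouched lattice.

Prolong the strips to four disjoint corridors that join the arms of the first cross to those of the second. Choose them to avoid $\Lambda_r$ and the remaining parts of both crosses. They can have width at least $c(\delta)r$ and length $O(r)$. Arms of the two types alternate around each cross. Hence two corridors can join $\Gamma_1$ to $\Gamma_2$, while the other two join $\Gamma_1^*$ to $\Gamma_2^*$.

Consider a corridor of the first type, and let $U$ be its undeleted edges. Form an auxiliary graph by restoring the deleted edges and extending the corridor beyond both ends. Give it free boundary conditions. By RSW and FKG, an open path runs the length of the original corridor with probability at least $c(\delta)$. Such a path contains a path in $U$ from $\Gamma_1$ to $\Gamma_2$.

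The auxiliary edges outside $U$ can only wire together vertices of $\Gamma_1$ in its strip, or vertices of $\Gamma_2$ in its strip. These vertices are already wired by $\xi_1$ and $\xi_2$. By monotonicity, the same lower bound holds in $U$ under $\mu^{\xi_1,\xi_2}$, whatever the configuration outside $U$.

In a corridor of the second type, the edges crossed by $\Gamma_i^*$ are closed. Only vertices on the sides of the corridor can therefore be wired from outside $U$. Comparison with the wired auxiliary graph gives a dual path from $\Gamma_1^*$ to $\Gamma_2^*$ with probability at least $c(\delta)$. Since the corridors are disjoint, all four paths exist with probability at least $c(\delta)^4$.

The two dual paths and parts of $\Gamma_1^*,\Gamma_2^*$ form a closed dual walk. It traverses $Q_1^h$ from top to bottom an odd number of times, so it separates $W_1$ from $W_1'$. It avoids $\Lambda_n$ and the arms containing the sets $W_i,W_i'$, so no added wiring straddles it. Thus $\mathcal B$ fails. The two open paths join $W_1,W_1'$ to $W_2,W_2'$ in some order, so $\mathcal P$ occurs. Equations (B5) and (B6) complete the proof. ∎

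#### 5. Proof of Proposition 1

Assume that neither $h$ nor $h'$ is constant. Take two tests $t,\tilde t$ on which $h'$ has positive increment. Lemma 2, Eq. (B2), and property 3 show that $u_r(t)$ and $u_r(\tilde t)$ are bounded below by positive multiples of $r^{-2}$. Hence
$$\Pi_r=\frac{m_r(h)\,m_r(h')}{u_r(t)\,u_r(\tilde t)}$$
is $O(r^8)$. For large $r$ it is a product of four positive nondecreasing factors.

There are therefore arbitrarily large $r$ with $\Pi_{Kr}\le K^9\Pi_r$. At such a scale, each factor grows by at most $K^9$ between $r$ and $Kr$. Lemma 4 then applies, with $\delta=K^{-9}$, to both tests and both families.

By Lemmas 2 and 4 and Eq. (B2), the ratio $\nabla h/\nabla h'$ for either test is within a fixed factor of $m_{Kr}(h)/m_{Kr}(h')$. This gives the Harnack inequality
$$0<\frac{\nabla_{\tilde t}h}{\nabla_{\tilde t}h'}\le C\,\frac{\nabla_th}{\nabla_th'}, \tag{B7}$$
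where $C$ depends only on $q$.

We finish with the classical subtraction argument. Let $\lambda$ be the infimum of $\nabla_th/\nabla_th'$ over tests with $\nabla_th'>0$. Then $h-\lambda h'$ belongs to $\mathcal K$, and its ratios to $h'$ have infimum zero. By Eq. (B7), it must be constant. ∎

### C. Proof of Theorem 2

Take any sequence with $L\to\infty$ and $\beta\to\beta_c$. The torus measures, with any fixed local wiring, converge locally to the corresponding critical measures. This follows by comparison with free and wired boxes and from uniqueness at $\beta_c$. All edge covariances are nonnegative, so Eq. (5) implies $\chi_L\to\infty$.

For a partition $\sigma$ of $\partial\Lambda_n$, let $\phi_L^\sigma$ be the torus measure outside $E_n$ with wiring $\sigma$. Define
$$h_n^L(\sigma)=\frac1{\chi_L}\Bigl(\phi_L^\sigma\Bigl[\sum_{e\notin E_n}\omega_e\Bigr]-\phi_L[|\omega|]\Bigr).$$
These functions are monotone in $\sigma$. For each fixed $n$ they are bounded, by Eq. (A1) with $B=E_n$. Every subsequence therefore has a further subsequence along which they converge, for all $n$, to a family $h$.

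Property 2 passes to the limit. The Markov property gives property 1 up to an error $O(|E_N|/\chi_L)$, which vanishes.

Under $\phi$, let $X_N$ be the value of $h_N$ at the partition generated by the open edges of $E_N$. Since ${\rm Cov}(\omega_e,|\omega|)=\chi_L$ for every edge of the torus,
$$\phi[X_N]=0,\qquad {\rm Cov}_\phi(\omega_e,X_N)=1\quad\text{for all }e\in E_N. \tag{C1}$$

The proof of the second inequality in Eq. (B3) applies equally under $\phi$ and does not use property 3. The function $2\sum_{e\in E_{5r}}\omega_e-1_{\mathcal O_0}+1_{\mathcal O_0^*}$ is increasing. Hence FKG and Eq. (C1) give
$$c_1m_r(h)\le J_0(X_{5r})\le2|E_{5r}|.$$
This is property 3, so $h\in\mathcal K$.

By Proposition 1, at most one element of $\mathcal K$ satisfies Eq. (C1). The limit $h$ is thus the same for all sequences, and $h^L$ converges to it.

Now let $\sigma$ be a partition of a set of sites in $\Lambda_n$. Conditioning on the edges of $E_n$ gives
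$$\frac{\phi_L^{[\sigma]}[|\omega|]-\phi_L[|\omega|]}{\chi_L}\longrightarrow\psi(\sigma):=\phi^{[\sigma]}[h_n].$$
Here $h_n$ is evaluated at the partition generated by $\sigma$ and the open edges of $E_n$.

For an observable $f=\sum_\sigma c_\sigma(\beta)\delta_\sigma$, derivatives of the coefficients are negligible compared with $\chi_L$. Equations (2) and (3) yield
$$\frac{d\langle f\rangle}{d\varepsilon_L}\longrightarrow-\frac{p_c}2\sum_\sigma c_\sigma(\beta_c)\,\langle\delta_\sigma\rangle_{\beta_c}\,\psi(\sigma), \tag{C2}$$
where $p_c=1-e^{-\beta_c}$. For $f=\rho(P)$ this limit is $A$, and it is positive by Theorem 1.

The convergence holds along every sequence. The slope is therefore uniformly close to its limit when $L$ is large and $\beta$ is close to $\beta_c$. Integrating from $\beta_c$ and then letting $L\to\infty$ gives the infinite-volume expansion. ∎
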